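# Higgs Mass Measurement at the ILC without Beam or Decay Modelling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two exact formulas for the Higgs boson mass are derived for $e^+e^-\to ZH\to\ell^+\ell^-H$. They assume transverse momentum balance and a jet reconstruction that preserves the isotropy of the Higgs decay up to the scale of each jet. They hold for every beam energy, luminosity spectrum, visible decay mode and hadronization model, and for arbitrary errors in the two jet energy scales. For small Gaussian jet direction errors, they reduce the variance of the best existing beam-independent technique, an inclusive fit to the mass reconstructed from transverse momentum balance. The reduction is a factor of at least 5/4 for any spectrum and at least 5/3 for a narrow one. In the second case the Cramér–Rao bound is reached.

## 1 Introduction

At an $e^+e^-$ collider the Higgs mass $M$ is normally obtained from a constraint on the initial state, so errors in the beam parameters become errors in $M$. Barklow's 2004 review [1] assessed these errors for the International Linear Collider (ILC). Later work has reduced them by calibration [2–5], or avoided them at the price of relying on a simulated jet line shape [6,7].

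This paper shows that the beam energies and the decay model can both be eliminated exactly, while improving on the statistical error of the method of [6,7]. All results are analytic and refer to signal events. No simulation has been performed.

## 2 Beam Related Errors in Existing Techniques

### 2.1 Techniques with a beam constraint

For a 200 ppm energy scale error, Ref. [1] lists mass errors of 200 MeV for the recoil technique, 35 and 28 MeV for two kinematic fits, and 27 MeV for their combination. A 10% error on the luminosity spectrum parameters contributes 10 MeV to the kinematic fits.

The spectrum can now be fitted with correlations between the beams [2], and the energy can be taken from dimuon momenta [3]. The recoil technique is projected to reach 14 MeV at the ILC [4]. At FCC-ee, Eysermans et al. project 4.0 MeV, including 2.2 MeV from the collision energy and 0.9 MeV from the energy spread [5].

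### 2.2 Techniques without a beam constraint

The closest earlier work is by Tian [6] and by Berger and Tian [7]. They solve the two transverse momentum balance equations for the momenta of two jets with measured directions. They then fit the distribution of the resulting mass $M_{\rm rec}$. The reported statistical error is about 20 MeV for $H\to b\bar b$ without background. The relation between the peak and $M$ depends on jet masses, neutrinos and resolution.

Decay isotropy has been used to remove an unknown parent velocity by Kawabata et al. [8] and by Agashe, Franceschini and Kim [9]. Those methods require the rest-frame energy or energy spectrum of a daughter as a function of the parent mass. The formulas below combine the idea of isotropy with the transverse balance of [6], and require no such input.

## 3 Mass Measurement from the Plane of the Two Jets

### 3.1 Assumptions

Let $\alpha_c$ be the crossing angle. A transverse boost with velocity $\sin(\alpha_c/2)$ makes the beams collinear whatever their energies. We work in that frame, with the beams along $z$.

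Let $q$ be the measured dilepton four-momentum and $p=Mu$ the true Higgs four-momentum. Take the $x$ axis along $-\mathbf q_T$, and write

$$p_x=q_T+\Delta_x,\qquad p_y=\Delta_y .$$

Beam energy errors, energy spread and collinear radiation all leave the imbalance $\Delta$ equal to zero. In that case

$$u=(\cosh\rho\cosh Y,\ \sinh\rho,\ 0,\ \cosh\rho\sinh Y),\qquad \sinh\rho=q_T/M .$$

Nothing is assumed about the distribution of $q$ and $Y$.

The Higgs decay products are grouped into two jets. Their four-momenta $J_1,J_2$ are future-directed, timelike or lightlike, and not proportional. Each event has a weight $w\ge0$, which includes the selection cuts.

**Assumption (I).** The jets can be written as $J_a=\lambda_aK_a$ with $\lambda_a>0$. Given $q$ and $p$, the joint distribution of $(K_1,K_2,w)$ is unchanged when $K_1,K_2$ are rotated in the Higgs rest frame.

The factors $\lambda_a$ are jet energy scale errors. They may depend on anything, including the jet energies and directions in the laboratory.

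A narrow spin-0 particle decays isotropically, so (I) holds whenever the $K_a$ are built in a Lorentz covariant way. One may, for example, cluster in the rest frame of the visible Higgs decay products. The decay mode and the hadronization are arbitrary, and the $K_a$ may omit the neutrinos or even all neutral particles. The weight may depend on $q$, and hence on the recoil mass. It may also depend on rotation-invariant properties of the decay.

### 3.2 The mass formula

Choose any trial mass $M_0$ and any trial rapidity $Y_0(q)$. A natural choice is $\sinh Y_0=-q_z/\sqrt{M_0^2+q_T^2}$. Put

$$s_0=\sinh\rho_0=q_T/M_0,\qquad c_0=\cosh\rho_0 .$$

The *trial frame* is reached by moving with rapidity $Y_0$ along $z$ and then with rapidity $\rho_0$ along $x$. In that frame define

$$\mathbf e=\frac{E_1\mathbf J_2-E_2\mathbf J_1}{\mathcal N},\qquad \mathbf b=\frac{\mathbf J_1\times\mathbf J_2}{\mathcal N},\qquad \mathcal N^2=(J_1\!\cdot\! J_2)^2-J_1^2J_2^2 .$$

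These are the electric and magnetic parts of the tensor $J_1\wedge J_2/\mathcal N$. They do not depend on $\lambda_1,\lambda_2$, and in every frame

$$\mathbf e^2-\mathbf b^2=1,\qquad \mathbf e\cdot\mathbf b=0 . \tag{1}$$

Now form

$$\Phi=\tfrac13s_0^2+s_0c_0(\mathbf e\times\mathbf b)_x-b_x^2+c_0^2b_y^2+s_0^2b_z^2,$$

$$\chi=\tfrac13+2\,(b_x^2-b_y^2+b_z^2).$$

Averages are assumed to exist, and a star denotes the Higgs rest frame.

**Result 1.** *Under (I), for every $M_0$ and $Y_0$, the averages at fixed $q$ and $p$ are*

$$\langle w\Phi\rangle=C\,\frac{p_x^2-p_y^2}{M^2},\qquad \langle w\chi\rangle=C\Big(1+\frac{4p_y^2}{M^2}\Big), \tag{2}$$

*where $C=\langle w(1+2\mathbf b^{*2})\rangle/3$. If $\Delta=0$, averages over the whole sample therefore satisfy*

$$\boxed{\,M^2=\frac{\langle w\,q_T^2\,\chi\rangle}{\langle w\,\Phi\rangle}\,} \tag{3}$$

*Derivation.* A rotation-invariant tensor of rank two is proportional to $\delta_{ij}$. Assumption (I) and Eq. (1) thus give

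$$\langle we_i^*e_j^*\rangle=C_e\delta_{ij},\qquad \langle wb_i^*b_j^*\rangle=C_b\delta_{ij},\qquad \langle we_i^*b_j^*\rangle=0,$$

with $C_e-C_b=\langle w\rangle/3$. Hence $C=C_e+C_b=\langle w\rangle/3+2C_b$.

Let $(u^0,\mathbf u)$ be the Higgs four-velocity in the trial frame. The components of $\mathbf e$ and $\mathbf b$ along $\mathbf u$ equal their rest-frame values. The other components are

$$\mathbf e_\perp=u^0\mathbf e_\perp^*-\mathbf u\times\mathbf b^*,\qquad \mathbf b_\perp=u^0\mathbf b_\perp^*+\mathbf u\times\mathbf e^* .$$

Using $(u^0)^2=1+\mathbf u^2$, we obtain

$$\langle wb_ib_j\rangle=C_b\delta_{ij}+C(\mathbf u^2\delta_{ij}-u_iu_j),\qquad \langle w\,\mathbf e\times\mathbf b\rangle=2Cu^0\mathbf u .$$

It follows that $\langle w\chi\rangle=\langle w\rangle/3+2C_b+4Cu_y^2=C(1+4u_y^2)$. Similarly,

$$\begin{aligned}\langle w\Phi\rangle&=C\big[s_0^2+2s_0c_0u^0u_x+(c_0^2+s_0^2)u_x^2+(s_0^2-1)u_y^2+s_0^2u_z^2\big]\\&=C\big[(s_0u^0+c_0u_x)^2-u_y^2\big].\end{aligned}$$

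Boosting back gives $s_0u^0+c_0u_x=p_x/M$ and $u_y=p_y/M$, which proves (2). For $\Delta=0$, the quantity $w(M^2\Phi-q_T^2\chi)$ has zero mean at every $q$ and $p$. Averaging over $q$ and $p$ proves (3). ∎

Replacing the averages in (3) by sums over events gives an estimator that converges to $M^2$. The constant $C$ contains all the decay physics and never has to be calculated. A poor trial frame increases the statistical error but leaves (3) exact.

Because $w(M^2\Phi-q_T^2\chi)$ has zero mean at every $q$, it is uncorrelated with every function of $q$. The estimator is therefore asymptotically uncorrelated with a recoil mass fit to the same events.

## 4 Mass Measurement from a Harmonic Angle

A second formula needs no trial rapidity, which suits events with hard beamstrahlung. It also needs less symmetry. Take $\Delta=0$ and consider the following weaker form of (I).

**Assumption (I′).** Assumption (I) holds for rotations about the $y$ axis.

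These rotations preserve the component $k_y$ of every particle momentum. One may thus define the two jets as the particles with $k_y>k_0$ and those with $k_y<-k_0$. Every particle used then has $k_T>k_0$ and $\sin\theta>k_0/E$. Soft particles and particles at very small angles can be excluded without violating (I′).

Keep events in which $J_{1y}$ and $J_{2y}$ have opposite signs. Let $A$ and $B$ be the $(t,x,z)$ parts of $J_1/|J_{1y}|$ and $J_2/|J_{2y}|$. Both are independent of the $\lambda_a$, and $A^2,B^2\ge1$. Define

$$V=\tfrac12(A+B),\qquad D=\tfrac12(A-B),\qquad \nu=1/\sqrt{V^2}\le1,$$

$$h=\arctan(\nu V_x),\qquad \zeta(V)=\tfrac12\ln\frac{V_t+V_z}{V_t-V_z}+ih,\qquad T=\frac{d}{d\tau}\zeta(V+\tau D)\Big|_{\tau=0}.$$

For lightlike jets, the mass of Refs. [6,7] is $M_{\rm rec}=q_T/\tan h$.

Let $h_0=\arctan(q_T/M_0)$, and let $g_0,\dots,g_L$ be bounded real functions of $\nu$ and $q$. Put

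$$\Psi=g_0\,(h-h_0)+(\tan h-\tan h_0)\sum_{k=1}^{L}g_k\,{\rm Re}\,T^{2k}.$$

This statistic is invariant under longitudinal boosts of the jets.

**Result 2.** *Under (I′), at fixed $q$ and $Y$,*

$$\boxed{\,\langle w\Psi\rangle=\langle wg_0\rangle\Big[\arctan\frac{q_T}{M}-\arctan\frac{q_T}{M_0}\Big]\,} \tag{4}$$

*If $g_0\ge0$ and $\langle wg_0q_T\rangle>0$, the average of $w\Psi$ over the whole sample vanishes exactly when $M_0=M$.*

*Derivation.* The unit vectors $\hat V=\nu V$ form a hyperbolic plane, which contains $u$. Its metric is

$$d\rho^2+\cosh^2\!\rho\,dY^2=\frac{|d\zeta|^2}{\cos^2h},$$

so $\zeta$ is a conformal coordinate. Let $\omega$ be the Poincaré disc coordinate centered at $u$, oriented so that $\zeta=F(\omega)$ is holomorphic. Then ${\rm Im}\,F(0)=\arctan(q_T/M)$.

A rest-frame rotation by an angle $\gamma$ about $y$ preserves $\nu$. It multiplies both $\omega$ and the tangent $\dot\omega$ of the curve $V+\tau D$ by $e^{i\gamma}$. As functions of $\gamma$:

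- $\zeta=F(e^{i\gamma}\omega)$ equals $F(0)$ plus positive powers of $e^{i\gamma}$.
- $T=e^{i\gamma}\dot\omega\,F'(e^{i\gamma}\omega)$ contains only positive powers.
- $\tan h=\hat V_x$ is a component of a rotating vector, so it contains only the powers $0$ and $\pm1$.

The average of $h$ over $\gamma$ is therefore $\arctan(q_T/M)$. For $k\ge1$, the product $(\tan h-\tan h_0)T^{2k}$ contains only positive powers and averages to zero. By (I′), averaging over $\gamma$ does not change the expectation, so (4) follows. The bracket in (4) has the sign of $M_0-M$, which gives the last statement. ∎

The case $L=0$ is the classical mean value property of harmonic functions. It says that $\arctan(q_T/M_{\rm rec})$ is unbiased however large the reconstruction errors are. By comparison, the same rotation gives $\langle1/M_{\rm rec}\rangle=\langle u\cdot\hat V\rangle/M$, whose bias depends on the decay model.

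The vectors $V\pm D$ are both future timelike, so the tangent has hyperbolic length less than one. Hence $|T|<\cos h$, and $\Psi$ is bounded even for badly measured events.

## 5 Statistical Errors

### 5.1 Resolution model

Results 1 and 2 need no resolution model, but a comparison of statistical errors does. In this section $\Delta=0$ and the jets are lightlike. In the Higgs rest frame the axis $\mathbf n=\mathbf e^*/|\mathbf e^*|$ is uniformly distributed. The vector $\mathbf b^*$ is Gaussian in the plane perpendicular to $\mathbf n$, with variance $\sigma^2$ per component. For small $\sigma$, this describes independent errors of $\sqrt2\,\sigma$ per component on the two jet directions.

Let $\beta_T=\tanh\rho$. For $N$ events and small $\sigma$, define the information coefficient $\kappa$ of an estimator by

$$\frac{1}{{\rm Var}(\ln\hat M)}=\kappa\,\frac{N\langle\beta_T^2\rangle}{\sigma^2}.$$

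**Result 3.** *In this model, to leading order in $\sigma$:*

*(a) An estimator built from $q$ and the jet directions, and unbiased for every distribution of $(q,Y)$, has $\kappa\le2/3$.*

*(b) Eq. (3) attains $\kappa=2/3$ when the trial frame is correct.*

*(c) Eq. (4) gives $\kappa$ arbitrarily close to $1/2$ for every luminosity spectrum.*

*(d) A fit to the distribution of $M_{\rm rec}$ has $\kappa\le2/5$, even in bins of $q_T$. With categories in the decay angles it has $\kappa\le1/2$.*

### 5.2 The Cramér–Rao bound

The measure $d^3e\,d^3b\;\delta(\mathbf e^2-\mathbf b^2-1)\,\delta(\mathbf e\cdot\mathbf b)$ is Lorentz invariant and equals $\frac12d\Omega_n\,d^2b$. Relative to it, the model has a density proportional to $\exp(-\mathbf b^{*2}/2\sigma^2)$.

Vary $M$ while holding the distribution of $(q,Y)$ fixed. The rest frame moves along $x$ by $d\rho=-\beta_T\,d\ln M$. This changes $\mathbf b^{*2}$ by $-2(\mathbf e^*\times\mathbf b^*)_x\,d\rho$. The score for $\ln M$ is therefore $-\beta_T(\mathbf e^*\times\mathbf b^*)_x/\sigma^2$.

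By (1), $|\mathbf e\times\mathbf b|^2=b^2+b^4$, where $b=|\mathbf b|$. Also $\langle b^{*2}\rangle=2\sigma^2$ and $\langle b^{*4}\rangle=8\sigma^4$. The Fisher information per event is thus

$$I_{\max}=\frac{2}{3}\,\frac{\beta_T^2}{\sigma^2}\,(1+4\sigma^2). \tag{5}$$

This treats $Y$ as observed, which can only increase the information. The Cramér–Rao inequality proves (a).

### 5.3 The jet plane formula

Take $M_0=M$, which is reached by iteration, and $Y_0=Y$. The fluctuations of (3) are governed by

$$\psi=\Phi-s_0^2\chi=s_0c_0(\mathbf e\times\mathbf b)_x-(1+2s_0^2)b_x^2+(1+3s_0^2)b_y^2-s_0^2b_z^2 .$$

The first term is uncorrelated with the others, because no invariant tensor of rank three is symmetric in two indices. For a traceless diagonal form, isotropy gives

$$\Big\langle\big(\textstyle\sum_i a_ib_i^2\big)^2\Big\rangle=\frac{2}{15}\langle b^4\rangle\sum_i a_i^2 .$$

For any isotropic decay, therefore,

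$${\rm Var}\,\psi=\tfrac13s_0^2c_0^2\langle b^2+b^4\rangle+\tfrac4{15}(1+5s_0^2+7s_0^4)\langle b^4\rangle .$$

Let $\bar C=(1+2\langle b^2\rangle)/3$, and let $w$ depend only on $q$. Linearizing the ratio (3) gives the large-$N$ variance

$${\rm Var}(\ln\hat M)=\frac{\langle w^2\,{\rm Var}\,\psi\rangle}{4N\langle w\bar Cs_0^2\rangle^2}.$$

The choice $w\propto\bar Cs_0^2/{\rm Var}\,\psi$ yields an information of $4\bar C^2s_0^4/{\rm Var}\,\psi$ per event. In the Gaussian model this equals

$$\frac{I_{\max}}{1+\eta},\qquad \eta=\frac{16\sigma^2(1+5s_0^2+7s_0^4)}{5s_0^2c_0^2(1+4\sigma^2)} .$$

Since $\eta=O(\sigma^2)$, this proves (b).

A small rapidity mismatch $\delta=c_0(Y-Y_0)$ adds $-\delta\,n_xn_z$ to $(\mathbf e\times\mathbf b)_x$. Since $\langle n_x^2n_z^2\rangle=1/15$, the coefficient at fixed $q$ becomes, to leading order,

$$\kappa=\frac{2/3}{1+\langle\delta^2\rangle/10\sigma^2}. \tag{6}$$

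As an illustration, take jet direction errors of 10 mrad and $s_0=0.35$. Then $\eta=0.2\%$. A spread of 0.3 GeV in the total longitudinal momentum costs about 1% in (6).

### 5.4 The harmonic formula

In the rest frame, let $\boldsymbol\xi$ be the mean of the two unit jet directions. To leading order it is Gaussian, perpendicular to $\mathbf n$, with variance $\sigma^2$ per component. The three-velocity of $V$ is the point where the line $\boldsymbol\xi+\tau\mathbf n$ meets the plane $y=0$. Its $x$ component satisfies

$$v_x=\xi_x-\xi_y\frac{n_x}{n_y},\qquad {\rm Var}(v_x\,|\,\mathbf n)=\frac{\sigma^2}{\sin^2\varphi},\qquad \sin^2\varphi=\frac{n_y^2}{n_x^2+n_y^2}. \tag{7}$$

The azimuth $\varphi$ of the decay axis is uniformly distributed.

At $M_0=M$ and to leading order, $h-h_0=v_x/c_0$ and $\nu=|n_y|$. Also $T=\pm(n_z+in_x)/c_0$. Write $n_z+in_x=\sqrt{1-\nu^2}\,e^{i\vartheta}$, and choose $w=1$ and

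$$g_0=s_0\nu,\qquad g_k=\frac{2s_0\,\nu\,c_0^{2k-2}}{(1+\nu)^{2k}} .$$

Then $\Psi=\beta_TWv_x$ to first order, where

$$W=\nu\Big[1+2\sum_{k=1}^{L}\Big(\frac{1-\nu}{1+\nu}\Big)^k\cos2k\vartheta\Big]\ \xrightarrow{\,L\to\infty\,}\ \frac{\nu^2}{\nu^2+(1-\nu^2)\sin^2\vartheta}=\sin^2\varphi .$$

To control the expansion, set all the $g_k$ to zero for $\nu<\nu_{\min}$. This does not affect Result 2. For the remaining events $|n_y|\ge\nu_{\min}$, because $\nu^2=n_y^2-\xi_y^2/(1-\xi^2)$. The linearization and the series then converge uniformly, and large $\xi$ is negligible because $\Psi$ is bounded.

Now let $\sigma\to0$, then $L\to\infty$, then $\nu_{\min}\to0$. By (7),

$${\rm Var}\,\Psi=\beta_T^2\sigma^2\langle\sin^2\varphi\rangle=\beta_T^2\sigma^2/2 .$$

By (4), the slope of $\langle\Psi\rangle$ in $\ln M_0$ is $\beta_T^2\langle\nu\rangle=\beta_T^2/2$. The squared slope divided by the variance is $\beta_T^2/2\sigma^2$. The rapidity $Y$ has not entered, which proves (c).

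### 5.5 The fit to the reconstructed mass

To leading order, $\ln(M_{\rm rec}/M)=-v_x/\beta_T$. By (7), $\kappa$ is at most the Fisher information for a shift of

$$X=G/\sin\varphi ,$$

where $G$ is standard normal and $\varphi$ is uniform on $(0,\pi/2)$.

The joint density is $f\propto\sin\varphi\,\exp(-X^2\sin^2\varphi/2)$, and its score is $U=G\sin\varphi$. If $\varphi$ is used, the information is $\langle U^2\rangle=1/2$.

If $\varphi$ is not used, the score is the conditional mean $\langle U|X\rangle$. Define

$$R=\frac1f\,\frac{\partial}{\partial\varphi}\big(X\sin^3\!\varphi\,\cos\varphi\,f\big)=G\sin\varphi\,\big[(4-G^2)\cos^2\varphi-\sin^2\varphi\big].$$

The boundary terms vanish, so $\langle R|X\rangle=0$. The moments $\langle G^4\rangle=3$ and $\langle G^6\rangle=15$ give

$$\langle UR\rangle=\langle\sin^2\!\varphi\cos^2\!\varphi-\sin^4\!\varphi\rangle=-\tfrac14,$$

$$\langle R^2\rangle=\langle7\sin^2\!\varphi\cos^4\!\varphi-2\sin^4\!\varphi\cos^2\!\varphi+\sin^6\!\varphi\rangle=\tfrac58 .$$

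Conditioning cannot increase a mean square, so

$$\big\langle\langle U|X\rangle^2\big\rangle=\big\langle\langle U+\tfrac25R\,|X\rangle^2\big\rangle\le\big\langle(U+\tfrac25R)^2\big\rangle=\tfrac25 .$$

This proves (d). ∎

## 6 Remaining Systematic Errors

### 6.1 Transverse imbalance

Undetected non-collinear photons, beam divergence and lepton measurement errors make $\Delta$ nonzero. Their effect on (3) follows exactly from (2). In a large sample,

$$\frac{\hat M^2}{M^2}=\frac{\langle Cq_T^2\,(1+4\Delta_y^2/M^2)\rangle}{\langle C\,(q_T^2+2q_T\Delta_x+\Delta_x^2-\Delta_y^2)\rangle}.$$

In particular, a relative error on the tracker momentum scale gives the same relative error on $M$.

### 6.2 Frame-dependent response

Wrong particle mass assignments, nonlinear response within a jet and unrelated particles clustered into the jets can violate (I) and (I′). So can acceptance losses that the cut on $k_y$ does not remove.

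Suppose such effects give $(\mathbf e^*\times\mathbf b^*)_x$ a small mean $\epsilon$. The expression for $\psi$ then gives $\delta M/M=-3\epsilon/(2\beta_T)$ to leading order. At $E_{\rm cm}=250$ GeV, a 10 MeV error corresponds to $\epsilon\approx2\times10^{-5}$. Displaced jet directions affect $M_{\rm rec}$ at the same order. These effects, and the subtraction of backgrounds, require a detector study.

## 7 Conclusion

Table 1 compares the techniques that do not use the beam energy.

| Technique | Decay model input | $\kappa$ |
|---|---|---|
| Inclusive fit to $M_{\rm rec}$ [6,7] | line shape | $\le2/5$ |
| Fit to $M_{\rm rec}$ in angular categories | line shapes | $\le1/2$ |
| Eq. (4), any luminosity spectrum | none | $\to1/2$ |
| Eq. (3), narrow spectrum | none | $2/3$ |
| Cramér–Rao bound | | $2/3$ |

*Table 1: Information coefficients for small Gaussian jet direction errors. The variance of the mass is proportional to $1/\kappa$. The last column depends on the resolution model, whereas the validity of Eqs. (3) and (4) does not.*

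The two formulas can be used together, with (3) applied in the recoil mass peak and (4) in its radiative tail. This division depends only on $q$, so it introduces no bias. Within the model of Section 5, a 20 MeV error from an inclusive fit becomes at most 18 MeV for any spectrum and 15.5 MeV for a narrow one. These figures are rescalings and are not detector-level projections. The method does not match the 4 MeV expected from the recoil technique with calibrated beams at FCC-ee [5], but it provides a statistically uncorrelated measurement from the same events.

Under the stated assumptions, the energy scale and luminosity spectrum errors of Ref. [1] vanish identically. The dependence on hadronization, neutrinos and jet energy scales vanishes as well. For narrow beams and small Gaussian errors, no estimator based on the jet directions that is equally independent of the initial state can have a smaller variance.
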